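# Cutoff profile and sharp mixing exponents for the square plaquette model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chleboun and Smith proved cutoff for the square plaquette model on the torus of side $L=\lfloor e^{\beta/2}\rfloor$, at time $C\beta e^{4\beta}$ with an unspecified constant $C$. We prove cutoff at time $\frac18e^{4\beta}\log L$ for every diverging $L$ up to $\beta^{1/3-o(1)}e^{2\beta/3}$, and show that this fails at $L\asymp\beta^{1/3}e^{2\beta/3}$. Slightly below $e^{2\beta/3}$ we also find the window and the limit profile. For periodic and plus boundary conditions and all large $L\le c_0e^\beta$, we determine the order of the relaxation time and the exponent of the mixing time. In particular, we prove the Chleboun–Smith conjecture that the plus-boundary mixing time at $L=\lfloor e^{\beta/2}\rfloor$ is $e^{(3.5+o(1))\beta}$.

## 1. Introduction

Consider $\pm1$ spins on the torus $\mathbb Z_L^2$, or on $\{1,\dots,L\}^2$ with all outside spins equal to $+1$. A *defect* is a unit square whose four spins have product $-1$. Let $D(\sigma)$ be the set of defects and put $q=e^{-\beta}$. The Gibbs measure is $\pi(\sigma)\propto q^{|D(\sigma)|}$. As in [1, 2], the dynamics $(X_t)$ flips the spin at $x$ at rate $\min\{1,q^{|D(\sigma^x)|-|D(\sigma)|}\}$.

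Let $d(t)$ be the worst-case total variation distance to $\pi$. Write $t_{\rm mix}(\varepsilon)=\inf\{t:d(t)\le\varepsilon\}$ and $t_{\rm mix}=t_{\rm mix}(1/4)$, and let $t_{\rm rel}$ be the inverse spectral gap.

### Previous results

To my knowledge, the best previous results are those of Chleboun and Smith. They concern the single length $L_c=\lfloor e^{\beta/2}\rfloor$, one of the correlation lengths found in [3].

- On the torus there is cutoff at $(C+o(1))\beta e^{4\beta}$ for some constant $C$ [2]. Also $e^{4\beta}\lesssim t_{\rm rel}\lesssim\beta^4e^{4\beta}$ [1].
- With plus boundary, $e^{3.5\beta}\lesssim t_{\rm rel}\lesssim\beta^6e^{3.5\beta}$ [1] and $e^{3.5\beta}\lesssim t_{\rm mix}\lesssim\beta^8e^{3.75\beta}$ [2]. Both papers conjecture that the mixing exponent is $3.5$.

See [4] for recent work on the related triangular model.

### New results

Put $\kappa=L^3e^{-2\beta}$ and
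$$\Psi(\theta)=\big\|\tfrac12\mathcal N(\theta,1)+\tfrac12\mathcal N(-\theta,1)-\mathcal N(0,1)\big\|_{\rm TV}.$$
Throughout, $c,C$ denote positive absolute constants, $c_0$ is a sufficiently small absolute constant, and $L_0$ is a sufficiently large one.

**Theorem A.** *On the torus, let $\beta\to\infty$ and $L=L(\beta)\to\infty$.*

1. *If $\kappa(\log\beta)^4/\beta\to0$, there is cutoff: for every $\varepsilon\in(0,1)$,*
$$t_{\rm mix}(\varepsilon)=\big(\tfrac18+o(1)\big)e^{4\beta}\log L.$$
2. *If $\kappa(\log\beta)^4\to0$, then for every $s\in\mathbb R$,*
$$d\big(\tfrac18e^{4\beta}(\log(2L)+s)\big)\to\Psi(e^{-s/2}).$$
3. *If $\kappa\to0$, then $t_{\rm rel}=(\frac18+o(1))e^{4\beta}$.*
4. *If $\kappa\ge\delta\beta$ for a fixed $\delta>0$ and $L\le c_0e^\beta$, the formula in part 1 is false: $t_{\rm mix}(\varepsilon)\ge e^{4\beta}\log L$ for some $\varepsilon=\varepsilon(\delta)>0$.*

Let $n=L$ on the torus and $n=L+1$ for plus boundary. Put
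$$T=n^3e^{2\beta},\qquad b=\beta-\log n,\qquad \Gamma=\begin{cases}(\log b)^4&\text{if }n\ge b^9,\\ b&\text{otherwise.}\end{cases}$$

**Theorem B.** *Let $L_0\le L\le c_0e^\beta$. With plus boundary,*
$$t_{\rm rel}\asymp T,\qquad cT\le t_{\rm mix}\le C\Gamma T.$$
*On the torus,*
$$t_{\rm rel}\asymp e^{4\beta}+T,\qquad c(e^{4\beta}\log L+T)\le t_{\rm mix}\le C(e^{4\beta}\log L+\Gamma T).$$
*If $Le^{-\beta}$ stays bounded away from zero, neither chain has cutoff.*

Thus for $L=\lfloor e^{\alpha\beta}\rfloor$ with $0<\alpha<1$, the torus has mixing exponent $\max\{4,2+3\alpha\}$. It has cutoff at $\frac\alpha8\beta e^{4\beta}$ if and only if $\alpha\le2/3$.

At $L=L_c$, the constant in [2] is $1/16$ and the window has order $e^{4\beta}$. With plus boundary at $L_c$,
$$t_{\rm rel}\asymp e^{3.5\beta},\qquad e^{3.5\beta}\lesssim t_{\rm mix}\lesssim(\log\beta)^4e^{3.5\beta},$$
which proves the conjecture.

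I have not removed the factor $\Gamma$. In particular, I do not decide whether there is cutoff at some other time when $2/3<\alpha<1$.

### Method

The main step is to show that a ground state is reached in mean time at most $C\Gamma T$ from any start. We resample whole lines and use the invariance of the defect measure under permutations of rows and columns. The reduction to a walk on ground states, and the idea of removing nearby defects by rectangle moves, come from [1, 2]. None of their estimates is used.

From now on assume $L_0\le L\le c_0e^\beta$, so that $qn=e^{-b}$ is small.

## 2. Defect configurations

The plaquettes form an $n\times n$ array. A *line* is a row or a column. A spin flip adds a $2\times2$ block to $D(\sigma)$ modulo 2.

Let $\Omega$ be the family of subsets of the array that meet every line an even number of times. The $(n-1)^2$ non-wrapping blocks form a basis of this vector space over $\mathbb F_2$. So $\Omega$ is the family of possible defect sets for both boundary conditions.

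Let $\Omega_m=\{D\in\Omega:|D|=m\}$, $\mu(D)=q^{|D|}$ and $Z=\mu(\Omega)$. The set $\Omega_m$ is empty unless $m=0$ or $m\ge4$ is even. The elements of $\Omega_4$ are the corner sets of rectangles.

Let $\mathcal G=\{\sigma:D(\sigma)=\emptyset\}$ be the set of ground states and $\tau$ its hitting time. With plus boundary, $\mathcal G=\{+\}$. On the torus, $\mathcal G$ is the group of configurations $\sigma_{x,y}=u_xv_y$, under pointwise multiplication. Two configurations have the same defects exactly when their product is in $\mathcal G$.

The Dirichlet form of the spin chain is
$$\mathcal D(f)=\sum_{\{\sigma,\sigma'\}}\min\{\pi(\sigma),\pi(\sigma')\}\,(f(\sigma)-f(\sigma'))^2.$$
The sum runs over *edges*, meaning pairs that differ at one spin. We call the coefficient the *conductance* of the edge.

The process $D(X_t)$ is Markov and reversible for $\mu$. Its Dirichlet form $\mathcal E^*$, taken with respect to $\mu$, is at least
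$$\mathcal E(f)=\sum_{\{D,D'\}}\min\{\mu(D),\mu(D')\}\,(f(D)-f(D'))^2,$$
where the sum is over pairs differing by a non-wrapping block.

**Counting.** View $D\in\Omega_m$ as a bipartite graph whose vertices are the rows and columns. It is an edge-disjoint union of cycles. It is therefore specified by a list of cycle lengths (at most $2^m$ choices) and the list of the $m$ lines visited, starting each cycle at a row. Hence
$$|\Omega_m|\le(2n)^m,\qquad \pi(\mathcal G)=1/Z=1-O((qn)^4).\tag{1}$$
By the same encoding, at most $m^22^mn^{m-1}$ elements of $\Omega_m$ have two cyclically adjacent nonempty lines.

Call an edge *heavy* if one of its endpoints has at least six defects, and *light* otherwise. An endpoint with at least as many defects as the other has two or more defects in the flipped block. It therefore has two cyclically adjacent nonempty lines. Consequently
$$\text{total conductance of the heavy edges}\ \le\ \sum_{m\ge6}4m\cdot m^22^mn^{m-1}q^m\ \le\ Cq^6n^5.\tag{2}$$
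For the same reason, each endpoint of a light edge is either a ground state or *thin*. A thin state is a non-ground state obtained from a ground state by flipping an interval of spins in one row or column.

## 3. Functional inequalities

Throughout this section, $f:\Omega\to\mathbb R$ satisfies $f(\emptyset)=0$. Distances between lines are non-cyclic.

### 3.1 Moves involving two lines

For $1\le i<n$, let $E_if$ be the conditional expectation of $f$ under $\mu/Z$, given all rows except $i$ and $i+1$. Put $g_i=f-E_if$, and define $g_i'$ in the same way for columns. Set
$$F_m=\sum_{D\in\Omega_m}\mu(D)f(D)^2,\qquad B_m=\sum_{D\in\Omega_m}\mu(D)\sum_i\big(g_i(D)^2+g_i'(D)^2\big).$$

**Lemma 1.** $n^2\sum_mB_m\le6T\mathcal E(f)$.

*Proof.* Identify $\Omega$ with the plus-boundary spin configurations on $\{1,\dots,n-1\}^2$. Then $E_i$ resamples one row of spins. The conditional law of that row is proportional to $\exp(\sum_xJ_xs_xs_{x+1})$, where $s_0=s_n=1$ and $J_x\in\{0,\pm\beta\}$. We bound its heat-bath spectral gap by a weighted Dobrushin argument.

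Let $c_{xy}$ be the largest change in the conditional probability of $s_x=1$ caused by flipping a neighbour $y$. If both couplings at $x$ are nonzero, each $c_{xy}$ is at most $1/2$. If exactly one is nonzero, the only nonzero $c_{xy}$ equals $\tanh\beta\le1-q^2$.

Put $h(x)=2nq^{-2}+x(n-x)$ and $H=\max h\le3nq^{-2}$. Then
$$\tfrac12\big(h(x-1)+h(x+1)\big)=h(x)-1,\qquad (1-q^2)h(x\pm1)\le h(x)-n.$$
So $\sum_yc_{xy}h(y)\le h(x)-1$ in all cases.

Couple two heat-bath chains optimally at each update. Their disagreement probabilities satisfy $p_x'\le-p_x+\sum_yc_{xy}p_y$, whence $p_x(t)\le h(x)e^{-t/H}$. The gap is therefore at least $1/H$. The same bound holds for the Metropolis rates, which dominate the heat-bath rates.

Average the resulting Poincaré inequality over the conditioning and sum over $i$. This gives $\sum_i\mu(g_i^2)\le3nq^{-2}\mathcal E(f)$. Columns are treated identically. ∎

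The next lemma is a form of the path comparison for transpositions [5].

**Lemma 2.** *For each integer $\ell\ge1$ there are numbers $\Delta_\ell(D,a)\ge0$, indexed by $D\in\Omega$ and lines $a$, with the following properties.*

*(i) If $D,D'\in\Omega$ agree outside two parallel lines $a,a'$ at distance at most $\ell$, then*
$$|f(D)-f(D')|\le\Delta_\ell(D,a)+\Delta_\ell(D',a).$$

*(ii) For every $m$, $\ \sum_{D\in\Omega_m}\mu(D)\sum_a\Delta_\ell(D,a)^2\le16\ell^2B_m$.*

*Proof.* We treat rows. Let $S_{a,k}D$ be obtained by sliding row $a$ to position $k$ through adjacent transpositions. With $g_0=g_n=0$, put
$$\Delta_\ell(D,a)=\sum_{k:\,|k-a|<\ell}\big(|g_{k-1}(S_{a,k}D)|+|g_k(S_{a,k}D)|\big).$$
If two sets agree outside rows $k,k+1$, the increment of $f$ between them equals the increment of $g_k$.

Suppose $a<a'$; the other case is symmetric. Slide row $a$ of $D$ to position $a'-1$, pass to $S_{a,a'-1}D'$, and slide back to $D'$. Each step changes only two adjacent rows. Summing the increments proves (i).

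The sum defining $\Delta_\ell$ has at most $4\ell$ terms. Each $S_{a,k}$ is a bijection of $\Omega_m$, and each $g_i$ occurs for at most $4\ell$ pairs $(a,k)$. Cauchy–Schwarz gives (ii). ∎

We mostly use (i) in the form
$$f(D)^2\le3\big(\Delta_\ell(D,a)^2+\Delta_\ell(D',a)^2+f(D')^2\big).\tag{3}$$

### 3.2 A Hardy inequality

Two distinct parallel lines *overlap* if some perpendicular line crosses both at defects. A line is *$\ell$-active* if it overlaps a line at distance at most $\ell$. Let $N_\ell(D)$ be the number of $\ell$-active lines.

**Lemma 3.** *For $m\ge4$ and $1\le\ell\le11n$,*
$$\sum_{\Omega_m}\mu N_\ell f^2\le C\ell^2(B_m+B_{m-2}+B_{m-4})+C(qn)^2\,\frac{m\ell}n\,(F_{m-2}+F_{m-4}).$$

*Proof.* For each $D\in\Omega_m$ and each $\ell$-active line $a$, choose a parallel line $a'$ and a perpendicular line $p$ witnessing this. Let $p'$ be the first line after $p$, in cyclic order, that has a defect on $a\cup a'$. By parity, $p'\ne p$. Obtain $D'$ by toggling the four crossings of $a,a'$ with $p,p'$. Then $|D'|$ is $m-2$ or $m-4$.

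Suppose $|D'|=m-2$. Then $p'$ is also the first line after $p$ with a defect of $D'$ on $a\cup a'$. So $(D',a,a',p)$ determines $D$, and a given $(D',a)$ arises at most $2\ell n$ times. One of $a,a'$ is among the at most $m$ nonempty lines of $D'$. Hence a given $D'$ arises at most $4\ell mn$ times.

If $|D'|=m-4$, we also specify $p'$. The two bounds become $2\ell n^2$ and $4\ell n^3$.

Multiply (3) by $\mu(D)$, which is $q^2\mu(D')$ or $q^4\mu(D')$ respectively. Sum over $(D,a)$ and apply Lemma 2(ii). Since $q^2\ell n\le C$ and $q^4\ell n^2\le C$, the claim follows. ∎

**Proposition 4.** $\sum_mm^{3/2}F_m\le CT\mathcal E(f)$.

*Proof.* Fix $4\le m\le n^2$. Put $s=\sqrt m$ and $\ell=\lceil20n/s\rceil\le21n/s$. In this proof, "active" means $\ell$-active. We claim that
$$sF_m\le C\ell^2B_m+C\sum_{\Omega_m}\mu N_\ell f^2.\tag{4}$$

Call $D\in\Omega_m$ *quiet* if $N_\ell(D)<s/10$. The other sets are covered by the last term of (4). If $s\le20$, every nonempty line is active and no set is quiet. So assume $s>20$ and let $D$ be quiet.

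*Many close pairs.* Divide the columns into at most $n/\ell+1\le s/10$ strips of at most $\ell$ consecutive columns. Within a strip, a row has at most one defect in an inactive column. Each row therefore has at most $s/5$ defects, and likewise each column. So at most $m/50$ defects lie on active lines.

Divide the rows greedily into bands of at most $\ell$ consecutive rows, of which at most $s$ are nonempty. There are at most $n/\ell+m/(2\lfloor s\rfloor)+1\le s$ bands. The strips and bands form at most $m/10$ cells.

Within each cell, pair up as many as possible of the defects that lie on no active line. This gives at least $m/3$ disjoint pairs. Fix such a pairing for every quiet $D$.

*Switches.* The two defects of a pair lie in different rows and different columns, since their lines are inactive. Write them as $(p,a)$ and $(p^*,a')$. Here $a,a'$ are the rows, named so that $\deg a\le\deg a'$, where $\deg$ counts defects. These two rows do not overlap.

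For each defect $(p',a')$ with $p'\ne p^*$, consider the *switch*
$$D'=D\,\triangle\,\big(\{p,p'\}\times\{a,a'\}\big).$$
It moves $(p,a)$ to $(p,a')$ and $(p',a')$ to $(p',a)$, so it preserves all degrees. Give it weight $1/(\deg a'-1)\le2/\deg a$. The switches of each pair have total weight one.

*Multiplicities.* Column $p$ is active in $D'$, since it overlaps $p^*$ in row $a'$. No other row witnesses its activity, because every other row of $D'$ with a defect in column $p$ is unchanged. Thus $(D',p)$ determines $a'$, and $(D',p,a,p')$ determines $D$ and the pair.

Given $(D',p,a)$ there are at most $\deg a$ choices of $p'$, so the total weight is at most 2. A column that is active in $D'$ but not in $D$ has a defect in row $a$ or $a'$. Hence $D'$ has at most $s/10+2s/5=s/2$ active columns. Given $a'$, there are at most $2s$ choices for the nonempty row $a$, by the definition of the bands.

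The total weight of switches is therefore

- at most $s$ for a given $(D,a)$;
- at most $s$ for a given $(D',a)$;
- at most $4sN_\ell(D')$ for a given $D'$.

Summing (3) with these weights gives
$$\frac m3\sum_{D\text{ quiet}}\mu f^2\le96s\ell^2B_m+12s\sum_{\Omega_m}\mu N_\ell f^2,$$
which proves (4).

Now multiply (4) by $m$ and apply Lemma 3:
$$m^{3/2}F_m\le Cn^2(B_m+B_{m-2}+B_{m-4})+C(qn)^2m^{3/2}(F_{m-2}+F_{m-4}).$$
Sum over $m$. Since $F_j=0$ for $j<4$ and $qn$ is small, the last term is absorbed by the left side. Lemma 1 completes the proof. ∎

### 3.3 Small sets

A *handle* of $D\in\Omega_m$ is a pair of defects on a common line. If $R$ is $D$ with a handle removed, the *track* of $R$ is $\{D'\in\Omega_m:D'\supset R\}$. Its elements are obtained from $D$ by translating the handle to parallel lines.

**Lemma 5.** *Let $m\ge4$ and $A\subset\Omega_m$.*

*(i) Suppose $m\le n$, each $D\in A$ is assigned to a track containing it, and no track receives more than $\theta\ge1$ sets. Then $\sum_A\mu f^2\le C(\theta/n)\,T\mathcal E(f)$.*

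*(ii) In all cases, $\sum_A\mu f^2\le C\,(m|A|^{1/m}/n)\,T\mathcal E(f)$.*

*Proof.* (i) Each $D\in A$ has at least $n/2$ empty lines $a$ parallel to the handle of its assigned track. For each such $a$, move the handle to $a$ and call the result $D'$. The pair $(D',a)$ determines $R$, so it arises at most $\theta$ times. A given $D'$ arises at most $m\theta$ times. By (3) with $\ell=n$,
$$\frac n2\sum_A\mu f^2\le C\theta\,(n^2B_m+mF_m).$$
Apply Lemma 1 and Proposition 4.

(ii) Assume $A\neq\emptyset$. If $m>n$, the claim follows from Proposition 4. Otherwise put $\theta=m|A|^{1/m}$. We claim that every nonempty $A'\subset A$ meets some track in at least one and at most $\theta$ elements.

Suppose not, and take $D\in A'$. Pair the defects within each row, and also within each column. This gives $m$ handles. Relocate the row handles one at a time, and then the column handles, always staying in $A'$. Moves of row handles preserve the column of every defect, and moves of column handles preserve the row.

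Each step offers more than $\theta$ choices, counting the choice not to move. We obtain more than $\theta^m$ lists of destination lines. Every line in a list is nonempty in the final set, so each final set comes from at most $m^m$ lists. Then $|A'|>(\theta/m)^m=|A|$, a contradiction.

Starting from $A$, repeatedly choose a track as in the claim, assign to it the remaining elements that it contains, and delete them. Then apply (i). ∎

### 3.4 A stronger bound when there are few defects

**Lemma 6.** *If $n\ge b^9$ and $4\le m\le b^2$, then $F_m\le Cm^{-2}(\log m)^2\,T\mathcal E(f)$.*

*Proof.* By Proposition 4 we may assume that $m$ exceeds a large absolute constant. Put $r=\lfloor n/m^3\rfloor\ge2m$. Call $D\in\Omega_m$ *spread* if every nonempty line has exactly two defects and distinct nonempty rows are more than $r$ apart.

A set that is not spread has a handle whose line is within distance $r$ (possibly zero) of a parallel nonempty line of the remainder $R$. Assign the set to that track. A track receives at most $m(2r+1)$ sets. By Lemma 5(i), these sets contribute at most $Cm^{-2}T\mathcal E(f)$ to $F_m$.

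Let $D$ be spread. Taking alternate edges in its cycles gives $m/2$ defects, no two on a common line. Put $\ell=\lceil20n/\sqrt m\rceil$ and divide the array into at most $m/100$ boxes of side at most $\ell$. Pairing the chosen defects within boxes gives at least $m/5$ disjoint ordered pairs $(x,y)$. Fix them for each spread $D$.

Let $J\le C\log m$ be least with $2^Jr\ge\ell$, and put $\ell_j=2^{J-j}r$. For each triple $(D,x,y)$ we define a random path in $\Omega_m$, along which $y$ does not move.

- In round $j=1,\dots,J$, first move the two defects in the row of $x$ to a random row. Choose it uniformly among the rows within distance $\ell_j$ of $y$ that contain no other defects. Then do the same with the column of $x$. Each choice has at least $\ell_j/2$ options, and each move has length at most $3\ell_j$.
- After round $J$, stop if the rows of $x$ and $y$ overlap. Otherwise perform the switch that moves $x$ to the row of $y$, and the other defect of that row to the former row of $x$.

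In the final set $D^*$, the defect $x$ lies on an $r$-active line.

The *weight* of an event is its probability summed over all triples $(D,x,y)$. During round $j$, the current set and the current and original positions of $x$ determine $(D,x,y)$. Each coordinate of $x$ that has been resampled has at most $C\ell$ possible original values, and its current value has probability at most $2/\ell_j$. So at any stage of round $j$, a specified set with a specified position of $x$ has weight at most $C\ell^2/\ell_j^2$.

A specified nontrivial move in round $j$ therefore has weight at most $C\ell^2/\ell_j^3$. Given the vacated line and either endpoint of the move, there are at most $C\ell_j$ such moves. Apply Lemma 2 at scale $3\ell_j$. It shows that $q^m$ times the weighted sum of squared increments of $f$ in round $j$ is at most $C\ell^2B_m$.

After round $J$, each nonempty row has at most two other nonempty rows within distance $r$. So, given one of its rows and either endpoint, there are $O(1)$ possibilities for the final switch. Each has weight at most $C\ell^2/r^2$. By Lemma 2 at scale $r$, the switches also contribute at most $C\ell^2B_m$. The same count shows that a final set $D^*$ has weight at most $C(\ell^2/r^2)N_r(D^*)$.

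Cauchy–Schwarz along the paths now gives
$$\frac m5\sum_{D\text{ spread}}\mu f^2\le CJ^2\ell^2B_m+CJ\,\frac{\ell^2}{r^2}\sum_{\Omega_m}\mu N_rf^2.$$
By Lemmas 1 and 3 and Proposition 4, the right side is at most
$$CJ^2\big(m^{-1}+e^{-2b}n/r\big)\,T\mathcal E(f).$$
Finally, $e^{-2b}n/r\le2e^{-2b}m^3\le C/m$, because $m\le b^2$. ∎

## 4. Reaching a ground state

The next proof uses level sets of the Green function. It is in the spirit of the isoperimetric and spectral-profile bounds of [6, 7].

**Proposition 7.** *For both boundary conditions, $\max_\sigma\mathbb E_\sigma\tau\le C\Gamma T$.*

*Proof.* Start the defect chain at $D_0\ne\emptyset$. Let $v(D)$ be the mean time spent at $D$ before $\tau$, divided by $\mu(D)$. By reversibility, $\mathcal E^*(v,f)=f(D_0)$ whenever $f(\emptyset)=0$.

For $u\in\mathbb R$, take $f=\min\{v/(Te^u),1\}$. Truncation decreases increments and preserves their signs, so
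$$T\mathcal E(f)\le T\mathcal E^*(f,f)\le e^{-u}\mathcal E^*(v,f)\le e^{-u}.$$

Let $A_m(u)=\{D\in\Omega_m:v(D)\ge Te^u\}$ and $y_m(u)=e^u\mu(A_m(u))$. Then
$$\mathbb E\tau=\sum_D\mu(D)v(D)=T\int_{\mathbb R}\sum_{m\ge4}y_m(u)\,du.$$
Since $f=1$ on $A_m(u)$, we have
$$\sum_mm^{3/2}y_m(u)\le C,\qquad y_m(u)\le Cm\,e^{b-u/m},\qquad y_m(u)\le e^u(2e^{-b})^m.\tag{5}$$
The first bound is Proposition 4. The second follows from Lemma 5(ii), because $|A_m|^{1/m}/n=e^b\mu(A_m)^{1/m}$ and $\mu(A_m)\le Ce^{-u}$. The third follows from (1).

Let $I_m=[m(b-1),\,m(b+4\log m)]$. By the last two bounds in (5),
$$\int_{\mathbb R\setminus I_m}y_m\le(2/e)^m+Cm^{-2},$$
which is summable in $m$.

Fix an integer $M\ge3$. For each $u$, let $m(u)$ be the least $m>M$ with $u\in I_m$, if there is one. By (5), the sum of $y_m(u)$ over all such $m$ is at most $Cm(u)^{-3/2}$.

Both endpoints of $I_m$ increase with $m$. Hence $\{u:m(u)=m\}$ has length at most $C(b+\log m)$ if $m>M+1$, and at most $5m\log m$ if $m=M+1$. Therefore
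$$\sum_{m>M}\int_{I_m}y_m\le C\,\frac{b+\log M}{\sqrt M}.\tag{6}$$

Taking $M=3$ gives $\mathbb E\tau\le CbT$. If $n\ge b^9$, take $M=\lfloor b^2\rfloor$ instead. Then (6) is bounded by a constant, and Lemma 6 gives
$$\sum_{m\le M}\int_{I_m}y_m\le C\sum_{m\le M}m\log m\cdot\frac{(\log m)^2}{m^2}\le C(\log b)^4.\qquad∎$$

**Lemma 8.** *For both boundary conditions, $t_{\rm rel}\ge cT$. Moreover, every function $f$ of the spins that vanishes on $\mathcal G$ satisfies*
$$\pi(f^2)\le CT\mathcal D(f).\tag{7}$$

*Proof.* Let $\bar f(D)$ be the root mean square of $f$ over the configurations with defect set $D$. Then $\mu(\bar f^2)=Z\pi(f^2)$, and the reverse triangle inequality gives $\mathcal E(\bar f)\le Z\mathcal D(f)$. So Proposition 4 implies (7).

For the lower bound, let $\varphi(\sigma)=(\operatorname{dist}(\sigma,\mathcal G)-L)_+$, using Hamming distance. It vanishes at both ends of every light edge and changes by at most one along any edge. By (2), $\mathcal D(\varphi)\le Cq^6L^5$.

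Now take a ground state and flip a $w\times w'$ rectangle of spins, with $L/4\le w,w'\le L/2$. The result has distance at least $ww'$ from $\mathcal G$. This is clear for plus boundary. On the torus, consider the quadruples $x+\{0,w\}\times\{0,w'\}$ with $x$ in the rectangle. They are disjoint and each has spin product $-1$, whereas in a ground state each has product $+1$.

These configurations have total probability at least $cq^4L^4$, and $\varphi\ge L^2/32$ on them. Since $\pi(\varphi=0)\ge1/2$, we get $\operatorname{Var}_\pi\varphi\ge cq^4L^8$. Thus $t_{\rm rel}\ge cL^3q^{-2}$. ∎

## 5. The walk on the ground states of the torus

In this section a line is a row or column of spins. We identify each of the $2L$ lines with the ground state that is $-1$ exactly on it. Taking products of lines identifies $\mathcal G$ with $\{\pm1\}^{2L}/\{\pm\mathbf 1\}$. Let $|g|\le L$ be the least number of lines with product $g$, and let $U$ be the uniform law on $\mathcal G$.

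Let $Y$ be the trace of $X$ on $\mathcal G$, obtained by deleting the time spent outside $\mathcal G$. Multiplication by a ground state is a symmetry of the dynamics. So $Y$ is a random walk on $\mathcal G$, which multiplies by $g$ at some rate $\nu(g)$. By lattice symmetry, all lines have the same rate $\gamma$.

For a function $f$ of the spins, let $h(\sigma)=\mathbb E_\sigma f(X_\tau)$. The generator of $X$ applied to $h$ vanishes off $\mathcal G$. On $\mathcal G$ it equals the generator of $Y$ applied to $f|_{\mathcal G}$. Writing $\mathcal D_Y$ for the Dirichlet form of $Y$ under $U$, we obtain the standard identities
$$\mathcal D(f)=\mathcal D(h)+\mathcal D(f-h),\qquad \mathcal D(h)=\pi(\mathcal G)\,\mathcal D_Y(f|_{\mathcal G}).\tag{8}$$

**Lemma 9.** *Put $\eta=L^{-1}+(qL)^2$. Then*
$$\gamma=2q^4(1+O(\eta)),\qquad \sum_{|g|\ge2}\nu(g)|g|\le C\eta Lq^4,\qquad t_{\rm rel}\ge\frac{1-C\eta}{8q^4}.$$

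*Proof. Lower bound on $\gamma$.* A ground state is left at rate $L^2q^4$, by flipping one spin. Suppress heavy transitions, and follow the length $k$ of the flipped interval until it reaches $0$ or $L-1$. From $k=1$ it decreases at rate 1 and increases at rate 4. From $2\le k\le L-2$ it moves in each direction at rate 2.

This birth–death chain has conductances $1,4,\dots,4$ and reversing weights $1,2,\dots,2$. It reaches $L-1$ before $0$ with probability
$$p=\frac1{1+(L-2)/4}=\frac4{L+2}.$$
It spends mean time at most 2 at each $k$, so its mean duration is at most $2L$.

A thin state has total heavy rate at most $16q^2+L^2q^4\le17q^2$. Restoring heavy transitions therefore changes the outcome with probability at most $34q^2L$. At $k=L-1$ the configuration is one spin away from the original ground state times a line, and the same estimate applies from there. Thus
$$2L\gamma\ge L^2q^4\,(p-34q^2L)(1-p-34q^2L),$$
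so $\gamma\ge2q^4(1-C\eta)$.

*A test function.* Let
$$W(\sigma)=L^{-2}\sum_{x,y}\sigma_{x,0}\,\sigma_{0,y}\,\sigma_{x,y}.$$
Then $W(g\sigma)=g_{0,0}W(\sigma)$ and $W(g)=g_{0,0}$ for $g\in\mathcal G$. A flip changes $W$ by at most $4/L$ if the spin is on one of the two axes, and by at most $2/L^2$ otherwise.

Define $f=W$ except on thin states. If $\sigma$ is obtained from $g\in\mathcal G$ by flipping an interval of length $1\le k\le L-1$ in a line $\lambda$, put
$$f(\sigma)=\begin{cases}g_{0,0}\,\dfrac{L-2k}{L-2}&\text{if $\lambda$ is an axis},\\[4pt] g_{0,0}&\text{otherwise.}\end{cases}$$
This is well defined. The formula is unchanged under $(g,k)\mapsto(g\lambda,L-k)$, and for $k=1$ it does not depend on $\lambda$. Evaluating $W$ on these states gives $|f-W|\le C/L$.

The light edges on which $f$ varies are those that change an interval in an axis between lengths $k$ and $k+1$, with $1\le k\le L-2$. For each axis $\lambda$ and each of the $|\mathcal G|/2$ pairs $\{g,g\lambda\}$, there are $2L(L-2)$ such edges. Each has conductance $q^4\pi(\mathcal G)/|\mathcal G|$ and increment $\pm2/(L-2)$. Their total contribution to $\mathcal D(f)$ is $8q^4\pi(\mathcal G)L/(L-2)$.

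By (2) and translation invariance, the heavy edges that flip a given spin have total conductance at most $Cq^6L^3$. So heavy edges contribute at most $Cq^6L^2$ to $\mathcal D(W)$. Thin states have total probability at most $2L^3q^4$, so heavy edges contribute at most $Cq^6L$ to $\mathcal D(f-W)$. Hence
$$\mathcal D(f)\le8q^4\pi(\mathcal G)(1+C\eta).\tag{9}$$
Since $\operatorname{Var}_\pi f\ge\pi(\mathcal G)$, this proves the bound on $t_{\rm rel}$.

*Upper bounds on the rates.* Let $\phi(g)$ be the fraction of minus spins in $g$. By translation invariance, $\mathcal D_Y(f|_{\mathcal G})=2\sum_g\nu(g)\phi(g)$. If $g$ is the product of $i$ rows and $j$ columns with $i+j=|g|\le L$, then
$$\phi(g)=\frac{i+j}L-\frac{2ij}{L^2}\ge\frac{|g|}{2L}.$$
A single line has $\phi=1/L$. So (8) and (9) give
$$2\gamma+\frac1{2L}\sum_{|g|\ge2}\nu(g)|g|\le4q^4(1+C\eta).$$
Combine this with the lower bound on $\gamma$. ∎

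Let $d_+(t)$ be the distance to $\pi$ at time $t$ when starting from $+$. It is the same for every ground state. The next proof adapts the hypercube profile of Diaconis, Graham and Morrison [8] to the quotient by $\pm\mathbf 1$.

**Proposition 10.** *Suppose $L\to\infty$ and $L\le e^{3\beta/4}$. Fix $s\in\mathbb R$ and put $t=\frac18q^{-4}(\log(2L)+s)$. Then $d_+(t)\to\Psi(e^{-s/2})$.*

*Proof.* We first prove the statement for $Y$. As $\mathcal G$ is abelian, $Y_t=Y_t'Y_t''$ with independent factors. Here $Y'$ makes the single-line jumps and $Y''$ makes all the others.

The element $Y_t'$ is represented by $2L$ independent signs of mean $\rho=e^{-2\gamma t}$. Since $\eta\le2L^{-2/3}$, Lemma 9 gives $\rho\sqrt{2L}\to\theta:=e^{-s/2}$.

For $\xi\in\{\pm1\}^{2L}$ put $S=(2L)^{-1/2}\sum_i\xi_i$. Note that $|S|$ is a function on $\mathcal G$. The density of $Y_t'$ with respect to $U$ is
$$\tfrac12\prod_i(1+\rho\xi_i)+\tfrac12\prod_i(1-\rho\xi_i)=e^{-\theta^2/2}\cosh(\theta S)+o(1),$$
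uniformly for bounded $S$. Let $G$ be a standard normal variable, and let $z>0$ solve $\cosh(\theta z)=e^{\theta^2/2}$. By the central limit theorem, the distance from the law of $Y_t'$ to $U$ tends to
$$\mathbb E\big(1-e^{-\theta^2/2}\cosh(\theta G)\big)_+=\mathbb P(|G|\le z)-\mathbb P(|G+\theta|\le z)=\Psi(\theta).$$

Multiplying by the independent element $Y_t''$ cannot increase this distance. For the matching lower bound, Lemma 9 gives $\mathbb E|Y_t''|\le C\eta L\log L=o(L)$. So with probability tending to one, $Y_t''$ has a representative with $o(L)$ minus signs. Conditionally on such a representative, the statistic $S$ of the product converges in law to $G+\theta$. Testing on the event $\{|S|\le z\}$ shows that the distance from the law of $Y_t$ to $U$ also tends to $\Psi(\theta)$.

It remains to compare $X_t$ with $Y_t$. By symmetry and stationarity, for every $u$,
$$\mathbb P_+(X_u\notin\mathcal G)\le\pi(\mathcal G^c)/\pi(\mathcal G)\le C(qL)^4.$$
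The time spent outside $\mathcal G$ before $t$ thus has mean $O(L^4\log L)$. Put $w=L^4(\log L)^2$. With probability tending to one, this time is at most $w$ and $X_t\in\mathcal G$. In that case $X_t=Y_{t'}$ for some $t'\in[t-w,t]$.

The total jump rate of $Y$ is at most $CLq^4$. So $Y$ jumps during $[t-w,t]$ with probability at most
$$Cq^4L^5(\log L)^2\le CL^{-1/3}(\log L)^2\to0.$$
Hence $\mathbb P_+(X_t\ne Y_t)\to0$. Finally, $\|\pi-U\|_{\rm TV}\to0$ by (1). ∎

## 6. Proofs of the theorems

We use two general facts about finite irreducible reversible chains in continuous time. The first is the standard spectral bound
$$t_{\rm mix}(\varepsilon)\ge t_{\rm rel}\log\frac1{2\varepsilon}.\tag{10}$$
The second is Oliveira's theorem [9, Theorem 2], proved independently in discrete time by Peres and Sousi [10]. With $\tau_A$ the hitting time of $A$,
$$t_{\rm mix}\le C\max\{\mathbb E_\sigma\tau_A:\ \sigma\text{ arbitrary},\ \pi(A)\ge1/4\}.\tag{11}$$

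**Theorem B, plus boundary.** Applying (7) to $f-f(+)$ gives $t_{\rm rel}\le CT$. Lemma 8 and (10) give both lower bounds.

Stationarity gives $\mathbb P_+(X_u=\sigma)\le\pi(\sigma)/\pi(+)$. So the chain started from $+$ is always within distance $1/\pi(+)-1\le1/8$ of $\pi$. By the strong Markov property,
$$d(t)\le\max_\sigma\mathbb P_\sigma(\tau>t)+1/8.$$
Proposition 7 gives $t_{\rm mix}\le C\Gamma T$.

**The relaxation time on the torus.** Given $f$, subtract a constant so that $U(f)=0$, and let $h$ be as in (8). A nontrivial character of $\mathcal G$ is a product of an even number, at least two, of the $2L$ signs. So the spectral gap of $Y$ is at least $4\gamma$.

Under $\mathbb P_\pi$, the point $X_\tau$ has law $U$, by symmetry. Jensen's inequality and (8) give
$$\pi(h^2)\le U(f^2)\le\frac{\mathcal D(h)}{4\gamma\,\pi(\mathcal G)}.$$
Also $\pi((f-h)^2)\le CT\mathcal D(f-h)$ by (7). The triangle inequality, Cauchy–Schwarz and (8) yield
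$$t_{\rm rel}\le\frac1{4\gamma\,\pi(\mathcal G)}+CT\le\frac{1+C\eta}{8q^4}+CT.$$
With the lower bounds in Lemmas 8 and 9, this proves $t_{\rm rel}\asymp e^{4\beta}+T$. Since $T=\kappa e^{4\beta}$, it also proves Theorem A(3).

**The mixing bounds on the torus.** Let $\pi(A)\ge1/4$, so that $U(A\cap\mathcal G)\ge1/8$. Put $t_1=q^{-4}\log L$. Since $\gamma\ge q^4$, from any start the law of $Y_{t_1}$ is within $2Le^{-2\gamma t_1}\le1/16$ of $U$. So $Y$ hits $A$ in mean time at most $16t_1$.

By symmetry, excursions from $\mathcal G$ begin at a constant rate in the clock of $Y$, and their lengths are independent and identically distributed. The real time elapsed per unit of that clock has mean $1/\pi(\mathcal G)$. Wald's identity and Proposition 7 give
$$\mathbb E_\sigma\tau_A\le C\Gamma T+16t_1/\pi(\mathcal G).$$
The upper bound follows from (11).

The bound $t_{\rm mix}\ge cT$ follows from Lemma 8 and (10). If $L>e^{3\beta/4}$, then $T\ge L^{1/3}e^{4\beta}\ge c\,e^{4\beta}\log L$. If $L\le e^{3\beta/4}$, Proposition 10 gives $t_{\rm mix}\ge c\,e^{4\beta}\log L$ for $L\ge L_0$, because $\Psi(\theta)\to1$ as $\theta\to\infty$.

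If $Le^{-\beta}$ is bounded below, then $\Gamma$ is bounded and $t_{\rm mix}=O(t_{\rm rel})$ for both boundary conditions. By (10), $t_{\rm mix}(\varepsilon)\ge2t_{\rm mix}$ for a small fixed $\varepsilon$, so there is no cutoff. This completes the proof of Theorem B. ∎

**Theorem A(1), (2) and (4).** In parts 1 and 2, eventually $L\le e^{3\beta/4}$, so Proposition 10 applies. The strong Markov property, the monotonicity of $d_+$ and Proposition 7 give, for $0<w<t$,
$$d_+(t)\le d(t)\le d_+(t-w)+C\Gamma T/w.\tag{12}$$
If $L\le e^{\beta/2}$, then $\Gamma T\le C\beta e^{3.5\beta}=o(e^{4\beta})$. Otherwise $\Gamma T\le\kappa(\log\beta)^4e^{4\beta}$ and $\log L\ge\beta/2$.

In part 1 it follows that $\Gamma T=o(e^{4\beta}\log L)$. Choose $w$ with $\Gamma T=o(w)$ and $w=o(e^{4\beta}\log L)$. Since $\Psi(\theta)$ tends to $0$ as $\theta\to0$ and to $1$ as $\theta\to\infty$, part 1 follows from (12) and Proposition 10.

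In part 2 we have $\Gamma T=o(e^{4\beta})$. Take $w=\delta e^{4\beta}$ in (12), apply Proposition 10, and let $\delta\downarrow0$, using the continuity of $\Psi$.

In part 4, $T\ge\delta\beta e^{4\beta}\ge\delta e^{4\beta}\log L$. Lemma 8 and (10) give
$$t_{\rm mix}(\varepsilon)\ge c\,\delta\log\Big(\frac1{2\varepsilon}\Big)\,e^{4\beta}\log L,$$
and it suffices to take $\varepsilon$ small. ∎
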